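\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}

\title{The Random Singular Limit of Fast-Slow Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the global singular limit of fast-slow maps whose slow dynamics repeatedly loses stability at regular fold or contact points, in arbitrary dimensions. In contrast to the continuous-time theory, the limit is random. A fold point of a map emits a circle of fast orbits, and we prove that the phases which select among them at successive folds become independent and uniformly distributed as $\eps \to 0$. Orbits with an absolutely continuous initial distribution therefore converge in law to an explicit \textit{piecewise deterministic Markov process}. This holds for maps in general form under a twist condition which is typically satisfied, and for maps in standard form under a non-resonance condition. For twisting relaxation cycles with one slow variable, independence persists for a number of jumps which grows like a power of $1/\eps$, every sequence of phases is shadowed for all time, and the topological entropy is positive for all small $\eps > 0$. As an application, we show that the half-periods of a van der Pol oscillator with weakly modulated damping are asymptotically independent, and we compute their law to first order in the modulation. The main tool is a $C^1$ asymptotic formula for the passage of a map through a fold.
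\end{abstract}

\section{Introduction}
\label{sec:introduction}

\textit{Geometric singular perturbation theory (GSPT)} reduces a fast-slow system of ODEs to a deterministic rule. Solutions follow the reduced flow along an attracting critical manifold until they reach a fold. They then jump along the unique fast orbit which leaves the fold, and resume their slow motion where this orbit lands \cite{KS,MR,SW,Wech}. This article asks what replaces this rule for fast-slow maps
\begin{equation}
\label{eq:map}
z \mapsto H_\eps(z) = z + h(z) + \eps G(z,\eps), \qquad z \in \R^n, \quad 0 < \eps \ll 1,
\end{equation}
where $h$ vanishes on a $k$-dimensional \textit{critical manifold} $S$. We say that \eqref{eq:map} is in \textit{standard form} if the last $k$ components of $h$ vanish identically, and then write $I(z) \in \R^k$ for the last $k$ (slow) coordinates. Fast-slow maps arise as stroboscopic and Poincar\'e maps of systems with fast oscillations, which are a central subject of Guckenheimer's program for a global GSPT \cite{Guck}.

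\textit{Discrete GSPT (DGSPT)} was developed by Jelbart and Kuehn, first in the normally hyperbolic regime \cite{JK1} and then near non-hyperbolic points \cite{JK2}. The second paper approximates \eqref{eq:map} near a fold by the time-1 map of a formal vector field, and uses this to locate the extended slow manifold in the planar case. It leaves open where individual iterates go when they escape (the `last iterate' problem of \cite[Sec.~4.3]{JK2}), how larger sets of initial conditions behave, and hence what the global dynamics is. Blow-up methods are available for discretizations with a small step size \cite{NS}, and for folded limit cycle manifolds with slow rotation \cite{JKK}. Both rely on an additional small parameter.

\

We show that the answer differs in kind from the one for ODEs. A fold point $p$ of a map emits a curve $\gamma_p$ with $H_0(\gamma_p(t)) = \gamma_p(t+1)$, and thus a whole circle of fast orbits, labelled by the \textit{phase} $t \bmod 1$. Different phases will in general land at different points of $S$. Our results are the following.
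\begin{enumerate}
\item[(I)] \textit{Passage through a fold} (Theorem \ref{thm:passage}). An orbit which needs slow time $T(z)$ to reach the fold leaves along $\gamma_p$ with a phase $\Theta_\eps(z)$, and $\eps \Theta_\eps \to -T$ in $C^1$. This resolves the last iterate problem at regular jump points in any dimension.
\item[(II)] \textit{The global singular limit} (Theorem \ref{thm:main}, our main result). The phases at successive folds are asymptotically independent and uniform. The orbits of \eqref{eq:map} converge in law to a Markov process which follows the reduced flow and, at each fold, jumps along a fast orbit chosen uniformly at random.
\item[(III)] \textit{Relaxation oscillations} (Theorem \ref{thm:cycle}). For $k=1$, a typical relaxation cycle behaves like a renewal process over polynomially many periods. It is chaotic for every small $\eps > 0$, so it does not perturb to an invariant circle.
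\end{enumerate}
The effect is present in very simple equations. Consider the van der Pol oscillator with periodically modulated damping,
\begin{equation}
\label{eq:vdp}
\ddot x - (1 + \alpha \cos \omega t - x^2) \dot x + \eps x = 0 .
\end{equation}
For $\alpha = 0$ its half-period in the slow time $\eps t$ tends to $\frac32 - \log 2$. We prove that for every $\omega > 0$ and every small $\alpha \neq 0$, successive half-periods converge instead to independent copies of
\begin{equation}
\label{eq:halfperiod}
\frac32 - \log 2 + \alpha A(\omega) \cos (2\pi \vartheta) + O(\alpha^2), \qquad
A(\omega) = \frac32 \left( \frac{2\pi\omega/3}{\me^{2\pi\omega/3} - 1} \right)^{1/2},
\end{equation}
where $\vartheta$ is uniformly distributed on $[0,1)$.

\

Several of the underlying ideas have a long history. The circle of outgoing orbits is classical in the theory of saddle-node bifurcations of diffeomorphisms \cite{IY,NPT}. Assertion (I) is an analogue, for orbits which arrive along a branch of fixed points, of Lavaurs' theorem on parabolic implosion \cite{Lav}; see \cite{AB} for recent non-autonomous versions of that theorem. Closest to (II) is the work of Breban, Nusse and Ott \cite{BNO}. They showed, by numerics and scaling arguments, that the outcome of a single slow sweep through a saddle-node on a fractal basin boundary depends sensitively on the sweep rate. Return maps through a fold of cycles in standard form systems appear in \cite{SST}. Probabilistic descriptions of deterministic slow passages are familiar from separatrix crossing \cite{Nei}, and our equidistribution argument is in the spirit of the method of arbitrary functions \cite{Hopf}. The stretching behind (III) is related to shear-induced chaos \cite{WY}; a different mechanism for chaos in relaxation oscillators is treated in \cite{GWY}. We are not aware of an earlier limit theorem for repeated passages of a fast-slow map through folds.

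\

Section \ref{sec:geometry} introduces the singular geometry. The passage through a fold is analysed in Section \ref{sec:passage}, and the global limit theorem is stated and proven in Section \ref{sec:limit}. Relaxation cycles and equation \eqref{eq:vdp} are treated in Section \ref{sec:cycles}. Section \ref{sec:outlook} contains a summary and open problems. The curves $\gamma_p$ are constructed in Appendix \ref{app:curves}.

\section{DGSPT and the singular geometry of a jump}
\label{sec:geometry}

Throughout, $H_\eps : \R^n \to \R^n$ is $C^\infty$ in $(z,\eps)$ for $\eps$ near $0$. It need not be invertible. We write $G(z)$ for $G(z,0)$, and $A \asymp B$ if $A/B$ lies between two positive constants.

\begin{assumption}
\label{ass:S}
The layer map $H_0$ has an embedded $k$-dimensional manifold $S$ of fixed points, $1 \leq k < n$, along which $\D H_0 - \mathbb I$ has rank $n-k$.
\end{assumption}

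This holds in the framework of \cite{JK1,JK2}. The \textit{non-trivial multipliers} at $z \in S$ are the eigenvalues of the map induced by $\D H_0(z)$ on $\R^n / \mathrm T_z S$.

\subsection{The normally hyperbolic regime}

Let $S^a \subseteq S$ be the set on which all non-trivial multipliers lie in the open unit disc. Let $\mathcal W$ be the set of points whose orbit under $H_0$ converges to a point of $S^a$, and denote this limit by $\pi(z)$. By the stable foliation theorem \cite{HPS,NS}, $\mathcal W$ is open and $\pi : \mathcal W \to S^a$ is smooth. The \textit{reduced vector field} on $S^a$ is $R = \D\pi \, G$, and we write $\varphi^\tau$ for its flow. We use discrete Fenichel theory in the following form.

\begin{lemma}
\label{lem:fenichel}
Let $K \subset \mathcal W$ be compact, and suppose that the reduced orbits of $\pi(K)$ stay in $S^a$ for $0 \leq \tau \leq \tau_2$. Fix $\tau_1 > 0$. Then $H_\eps^j = \varphi^{\eps j} \circ \pi + O(\eps)$ in $C^1$ on $K$, uniformly for $\tau_1 \leq \eps j \leq \tau_2$.
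\end{lemma}

\begin{proof}
A bounded number of iterates brings $K$ close to $S^a$. There we use coordinates $(\sigma,\nu)$ with $\sigma = \pi(z)$ and $S = \{\nu = 0\}$. In an adapted norm,
\begin{equation}
\label{eq:fenichel}
\bar\sigma = \sigma + \eps \big( R(\sigma) + O(|\nu| + \eps) \big), \qquad
\bar\nu = B(\sigma,\nu)\nu + O(\eps), \qquad \|B\| \leq \lambda < 1 ,
\end{equation}
with smooth remainders. By induction, $\nu_j$ and its derivative with respect to the initial point are $O(\lambda_1^j + \eps)$ for some $\lambda_1 < 1$. Hence $\sigma_j$ and its derivative obey Euler's scheme for $R$ and its variational equation, up to an error $O(\eps(\lambda_1^j + \eps))$ in step $j$. These errors sum to $O(\eps)$. Finitely many such charts cover the reduced orbits.
\end{proof}

\subsection{Jump points}

Suppose that $1$ is a simple non-trivial multiplier at $p \in S$, and let $\mu$ be its continuation along $S$. Let $G^c(p)$ be the spectral projection of $G(p)$ onto the generalised eigenspace of $\D H_0(p)$ for the eigenvalue $1$. Then $(\D H_0(p) - \mathbb I) G^c(p)$ is tangent to $S$.

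\begin{definition}
\label{def:jump}
Such a point $p$ is a jump point if the other non-trivial multipliers lie in the open unit disc and $\D\mu(p) \, (\D H_0(p) - \mathbb I) G^c(p) > 0$. The set of jump points is denoted by $\mathcal F$.
\end{definition}

The inequality combines the nondegeneracy and slow regularity conditions for a regular contact point \cite[Def.~5.1]{JK2} with the requirement that the reduced flow on $S^a$ is directed towards $p$.

\begin{lemma}
\label{lem:chart}
Near a jump point there are $\eps$-dependent coordinates $(\zeta,w)$, of any prescribed finite smoothness, in which $H_\eps(\zeta,w) = (F_\eps(\zeta), \mathsf A(\zeta,w,\eps) w)$ with $\|\mathsf A\| \leq \lambda < 1$. Here $\zeta = (x,Y)$, $Y = (y,u) \in \R \times \R^{k-1}$, and $F_\eps$ is given by
\begin{equation}
\label{eq:nf}
\bar x = x + a(\zeta) f + \eps g_0(\zeta,\eps), \qquad
\bar Y = Y + f^2 q(\zeta) + \eps g(\zeta,\eps), \qquad f = x^2 - y ,
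\end{equation}
where $a(0,0,u) = 1$ and the $y$-component $g^y$ of $g$ is negative.
\end{lemma}

\begin{proof}
The splitting into $\zeta$ and $w$ is the centre manifold theorem for $(z,\eps) \mapsto (H_\eps(z),\eps)$, followed by the straightening of the strong stable foliation \cite{HPS,NS}. In the centre manifold $S$ is a hypersurface $\{f = 0\}$, and $F_0 = \mathrm{id} + N f$ with $N \neq 0$ by Assumption \ref{ass:S}. Choose coordinates $(x,Y)$ in which the vector field $N$ is $\partial_x$. For $\eps = 0$ we then have $\bar Y - Y = O(f^2)$ and $\bar x - x = f + O(f^2)$, so $\mu = 1 + f_x$ on $S$. Definition \ref{def:jump} gives $f_x = 0$ and $f_{xx} \neq 0$ at the jump point. By the Morse lemma with parameters we can arrange that $S = \{y = x^2\}$, changing $Y$ only by a function of $Y$. This gives \eqref{eq:nf} with $a \neq 0$. Replacing $(x,y)$ by $(a_0 x, a_0^2 y)$, where $a_0 = a(0,0,u)$, normalises $a$. The expression in Definition \ref{def:jump} is now $-2 g^y$.
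\end{proof}

In this chart $\mathcal F = \{x = y = 0\}$, and $S^a$ is given by $x = -s$, $y = s^2$, $s > 0$ (both with $w=0$). The reduced flow is $\dot Y = g_S(Y) := g(-\sqrt y, Y, 0)$.

Let $\mathcal B \subseteq \mathcal W$ be the set of points $z$ for which the reduced orbit of $\pi(z)$ reaches a jump point. We denote this point by $P(z)$ and the time needed to reach it by $T(z)$. In the chart, $T$ and $U = u \circ P$ restricted to $S^a$ are functions of $Y$. Multiplying the reduced vector field by $2s$ makes it smooth in $(s,u)$ and transverse to $s = 0$. Hence $T = s^2 \tilde T(s,u)$ and $U = u + s^2 \tilde U(s,u)$, with smooth $\tilde T > 0$ and $\tilde U$. It follows that $\mathcal B$ is open, that $T$ and $P$ are smooth on $\mathcal B$, and that for $J \in \{T,U\}$, as functions of $Y$,
\begin{equation}
\label{eq:TU}
\begin{gathered}
\D T g_S = -1, \qquad \D U g_S = 0, \qquad T_y \asymp 1, \qquad T_u = O(s^2), \qquad U_u = \mathbb I + O(s^2), \\
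\D J = O(1), \qquad \D^2 J = O(s^{-1}), \qquad \D^3 J = O(s^{-3}), \qquad \D g_S = O(s^{-1}).
\end{gathered}
\end{equation}

\subsection{Outgoing curves}

The next result is proven in Appendix \ref{app:curves}.

\begin{proposition}
\label{prop:curves}
For each $p \in \mathcal F$ there is a $C^1$ curve $\gamma_p : \R \to \R^n$, unique up to a translation of $t$, such that $H_0(\gamma_p(t)) = \gamma_p(t+1)$ and, as $t \to -\infty$, $\gamma_p(t) \to p$ and $t^2 \gamma_p'(t)$ has a non-zero limit. The translations can be chosen so that $\gamma_p(t)$ is smooth in $(p,t)$.

In a sufficiently smooth chart \eqref{eq:nf}, the initial part of $\gamma_p$ is a graph $w = 0$, $Y = \Gamma_p(x)$ over an interval $0 < x \leq 2\rho$. This graph and the velocity $X_p(x) = \gamma_p'$ satisfy
\begin{equation}
\label{eq:curve}
\Gamma_p = (0,u(p)) + O(x^3), \quad \Gamma_p' = O(x^2), \quad X_p = \big(x^2 + O(x^3), O(x^4)\big), \quad X_p' = O(x).
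\end{equation}
If $0 < x \leq \rho$, $|y| \leq x^2/4$ and $0 \leq \eps \leq x^3$, then
\begin{equation}
\label{eq:graph}
|\bar Y - \Gamma_p(\bar x)| \leq (1 + C x^2) |Y - \Gamma_p(x)| + C \eps .
\end{equation}
\end{proposition}

We fix such a smooth family from now on. The parameter $t$ plays the role of the repelling Fatou coordinate. Where they are defined, $\pi(\gamma_p(t))$, $P(\gamma_p(t))$ and $T(\gamma_p(t))$ are $1$-periodic in $t$.

\section{Passage through a jump point}
\label{sec:passage}

We now describe the iterates of \eqref{eq:map}, and their derivatives, as they leave a jump point.

\begin{thm}
\label{thm:passage}
Let $K \subset \mathcal B$ be compact. For small $\eps > 0$ there is a $C^1$ function $\Theta_\eps$ on a fixed neighbourhood of $K$ such that
\begin{equation}
\label{eq:Theta}
\eps \Theta_\eps = -T + O(\eps^{2/3}), \qquad \eps \D\Theta_\eps = -\D T + O(\eps^{1/6}),
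\end{equation}
and such that the following hold uniformly for $z \in K$ and for all integers $j$ for which $t = j + \Theta_\eps(z)$ lies in a fixed bounded interval:
\begin{enumerate}
\item[(i)] $H_\eps^j(z) = \gamma_{P(z)}(t) + O(\eps^{2/3})$;
\item[(ii)] $\eps \D H_\eps^j(z) = - \gamma_{P(z)}'(t) \, \D T(z) + O(\eps^{1/6})$;
\item[(iii)] in standard form, $\D(I \circ H_\eps^j)(z) v = \D(I \circ P)(z) v + O\big( |\D T(z) v| + \eps^{1/7} |v| \big)$.
\end{enumerate}
Moreover, if $z$ and $H_\eps^l(z)$ lie in $K$ and $\tau \leq \eps l \leq T(z) - \tau$ for a fixed $\tau > 0$, then
\begin{equation}
\label{eq:abel}
\Theta_\eps(H_\eps^l(z)) = \Theta_\eps(z) + l + O(\eps^{2/3}).
\end{equation}
\end{thm}

The idea of the proof is that the increment of an orbit almost solves the variational equation along it. After subtracting the right multiple of the increment from a tangent vector, only upper bounds are needed.

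\begin{proof}
We work with $z$ near a point $z_* \in K$ and in the chart \eqref{eq:nf} at $P(z_*)$. Let $v$ be a unit vector and put
\[
p = P(z), \qquad c = -\D T(z) v, \qquad \delta = \eps^{1/3}, \qquad r = \max(|x|,\delta).
\]
Let $\zeta_j$ and $v_j = (\xi_j, \eta_j)$, $\eta = (\eta^y,\eta^u)$, be the $\zeta$-components of $H_\eps^j(z)$ and $\D H_\eps^j(z) v$. We often drop the index and mark the next iterate by a bar. The radius $\rho$ is small in terms of the chart alone, and $C_0$ denotes constants which depend only on the chart. The constants $C_1$, $M$, $M'$ below are chosen in this order, and $\eps$ is chosen last.

Fix $\tau_0 < T(z_*)/2$ so small that the last $2\tau_0$ time units of the reduced orbit lie in $|x| < \rho/2$. Put $j_0 = \lfloor (T(z_*) - \tau_0)/\eps \rfloor$. By Lemma \ref{lem:fenichel}, at $j = j_0$ we have $v_j = O(1)$, $f = O(\eps)$, $\D f \, v_j = O(\eps)$ and, up to errors $O(\eps)$,
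\begin{equation}
\label{eq:entry}
T(Y) = T(z) - \eps j_0, \quad U(Y) = u(p), \quad \D T(Y) \eta = -c, \quad \D U(Y) \eta = \D(u \circ P)(z) v .
\end{equation}
The $\zeta$-dynamics does not depend on $w$. Step 1 lasts for $\asymp 1/\eps$ iterates, and we shall see that $v_j = O(1/\eps)$ throughout. The $w$-components of the orbit and of the tangent vector are therefore exponentially small after Step 1, and we omit them.

\medskip
\noindent\textbf{Step 1: Approach.} Let $j_1$ be the first index after $j_0$ with $x > -M\delta$. Before this time, $r = -x$ and $\eps/r^3 \leq M^{-3}$. By \eqref{eq:nf},
\begin{equation}
\label{eq:f}
\bar f = (1 + 2ax) f + f^2 q_1 + \eps g_1
\end{equation}
with smooth $q_1$, $g_1$. We claim that $|f| \leq C_1 \eps / r$ for $j_0 \leq j \leq j_1$. This holds at $j_0$ if $C_1$ is large. If it holds at some step, then $|f| \leq r^2/4$ for large $M$, so $|\bar f| \leq (1-r)|f| + C_0 \eps$. Also $|\bar r - r| \leq C \eps/r$, which gives $\eps/\bar r \geq \eps/r - C M^{-3} \eps$. Here and in Step 2, $C$ may depend on $C_1$ but not on $M$. The claim follows if $C_1 \geq 2 C_0$ and $C M^{-3} \leq 1/2$.

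Consequently $y \asymp r^2$, $x + \sqrt y = O(\eps/r^2)$ and
\begin{equation}
\label{eq:Ystep}
\bar Y - Y = \eps g_S(Y) + O(\eps^2/r^2).
\end{equation}
Thus $y$ decreases by $\asymp \eps$ in each step, the orbit stays in the chart, and $j_1$ is finite. Comparison with integrals gives, for $j \leq j_1$,
\begin{equation}
\label{eq:sums}
\sum_{i=j_0}^j \frac{\eps}{r_i} = O(1), \qquad
\sum_{i=j_0}^j \frac{\eps}{r_i^2} = O(|\log \eps|), \qquad
\sum_{i=j_0}^j \frac{\eps}{r_i^4} = O(r_j^{-2}).
\end{equation}
By \eqref{eq:TU} and \eqref{eq:Ystep}, each step changes $T(Y)$ by $-\eps + O(\eps^2/r^2)$ and $U(Y)$ by $O(\eps^2/r^2)$. Hence
\begin{equation}
\label{eq:j1}
\eps j_1 = T(z) + O(\delta^2), \qquad x_{j_1} = -M\delta + O(\delta^2), \qquad Y_{j_1} = (0,u(p)) + O(\delta^2).
\end{equation}

\medskip
\noindent\textbf{Step 2: Tangent vectors during the approach.} Put $\nu = \D f \, v_j = 2x\xi - \eta^y$, so that $|\xi| \leq (|\nu| + |\eta|)/r$. Differentiating \eqref{eq:nf} and \eqref{eq:f} gives, for large $M$,
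\[
|\bar\eta - \eta| \leq C \frac{\eps}{r} (|\nu| + |\eta|), \qquad
|\bar\nu| \leq (1-r) |\nu| + C \frac{\eps}{r^2} |\eta| .
\]
Let $m_j = 1 + \max_{j_0 \leq i \leq j} |\eta_i|$. The induction of Step 1, now using $\eps/\bar r^3 \geq \eps/r^3 - CM^{-3}\eps/r^2$, shows that $|\nu_j| \leq C_2 m_j \eps / r_j^3$ for some $C_2$. Then $m_{j+1} \leq (1 + O(\eps/r_j)) m_j$, so $m_j = O(1)$ by \eqref{eq:sums}. Therefore
\[
\eta = O(1), \qquad \nu = O(\eps/r^3), \qquad \xi = - \frac{\eta^y}{2\sqrt y} + O(\eps/r^4),
\]
and substituting into the equation for $\bar\eta$ yields
\[
\bar\eta = \eta + \eps \D g_S(Y) \eta + O(\eps^2/r^4).
\]
For $J \in \{T,U\}$ the function $\D J g_S$ is constant, so $\D^2 J(g_S,\eta) + \D J \, \D g_S \eta = 0$. With \eqref{eq:TU} and \eqref{eq:Ystep} it follows that $\D J(\bar Y)\bar\eta - \D J(Y)\eta = O(\eps^2/r^4)$. Summing and using \eqref{eq:entry}, we find
\begin{equation}
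\label{eq:conserved}
\D T(Y) \eta = -c + O(\eps/r^2), \qquad \D U(Y) \eta = \D(u \circ P)(z) v + O(\eps/r^2).
\end{equation}

Now let $W = F_\eps - \mathrm{id}$ be the increment. Its defect $E = W \circ F_\eps - \D F_\eps W$ is the second order Taylor remainder of $F_\eps$ in the direction $W$. Define
\[
e_j = v_j - \frac{c}{\eps} W(\zeta_j), \qquad \text{so that} \qquad \bar e = \D F_\eps \, e - \frac{c}{\eps} E .
\]
By \eqref{eq:Ystep} and \eqref{eq:conserved}, $e^Y = O(1)$ and $\D T(Y) e^Y = O(\eps/r^2)$. By \eqref{eq:TU}, this gives $e^y = O(r^2 + \eps/r^2) = O(r)$. Since $W = O(\eps/r)$, we have $E/\eps = O(r)$. Also $\partial_u \bar x = O(\eps/r)$. The $x$-component therefore satisfies $|\bar e^x| \leq (1-r)|e^x| + O(r)$, and it stays bounded. At $j = j_1$ we obtain
\begin{equation}
\label{eq:e}
(e^x, e^y, e^u) = (O(1), O(\delta), O(1)).
\end{equation}

\medskip
\noindent\textbf{Step 3: The turn.} From now on we shall have $y = O(r^2)$. With rows $(x,Y)$ and columns $(x,y,u)$, equation \eqref{eq:nf} then gives
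\begin{equation}
\label{eq:jac}
\D F_\eps - \mathbb I = \begin{pmatrix} O(r) & O(1) & O(r^2) \\ O(r^3) & O(r^2) & O(r^3) \end{pmatrix}, \qquad
W = \begin{pmatrix} O(r^2) \\ O(r^3) \end{pmatrix}, \qquad
E = \begin{pmatrix} O(r^4) \\ O(r^6) \end{pmatrix}.
\end{equation}
Put $\hat x = x/\delta$ and $\hat y = y/\delta^2$. On bounded sets the map is, up to $O(\delta^2)$, an Euler step of size $\delta$ for
\[
\hat x' = \hat x^2 - \hat y, \qquad \hat y' = g^y(p) < 0,
\]
while $u$ changes by $O(\eps)$ per step. For the bounded set of initial values \eqref{eq:j1}, $\hat x$ is bounded below. It blows up to $+\infty$ within a bounded time, since $\hat x' \geq \hat x^2 + 1$ once $\hat y \leq -1$. Let $j_2$ be the first index after $j_1$ with $x \geq M'\delta$. Convergence of Euler's scheme gives $j_2 - j_1 = O(1/\delta)$ and $|y_{j_2}| \leq C_3 \delta^2$, with $C_3$ independent of $M'$.

In the norm $\max(|e^x|, |e^y|/\delta, |e^u|)$, \eqref{eq:jac} shows that $\D F_\eps$ has norm $1 + O(\delta)$ and $E/\eps$ has norm $O(\delta)$. Hence \eqref{eq:e} holds for all $j_1 \leq j \leq j_2$.

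\medskip
\noindent\textbf{Step 4: Escape.} We follow the orbit from $j_2$ for as long as $x \leq \rho$; now $r = x$. While $|y| \leq x^2/4$ we have $x^2/2 \leq \bar x - x \leq 2x^2$, so sums over the orbit compare with integrals in $\mathrm d x/x^2$. In particular $|Y - Y_{j_2}| \leq C_0(x^3 + \delta^2)$, and the condition $|y| \leq x^2/4$ persists if $M'$ is large. The escape takes $O(1/\delta)$ steps, and
\begin{equation}
\label{eq:summable}
\sum_j \big( x_j^2 + \delta^2/x_j \big) = O(1).
\end{equation}
By \eqref{eq:graph} and \eqref{eq:j1}, throughout this stage
\begin{equation}
\label{eq:close}
Y_j = \Gamma_p(x_j) + O(\delta^2), \qquad \eps j = T(z) + O(\delta^2).
\end{equation}

We measure vectors at $\zeta$ in the norm
\[
\|(\xi,\eta)\| = \frac{|\xi|}{x^2} + B_1 \frac{|\eta^y|}{x^3} + B_2 \frac{|\eta^u|}{x}.
\]
We have $\partial_x \bar x = 1 + 2x + O(x^2)$ and $(\bar x/x)^2 = 1 + 2x + O(x^2 + \delta^2/x)$. Moreover $\bar x^{-3} \leq (1-x) x^{-3}$ and $\bar x^{-1} \leq (1 - x/4) x^{-1}$. By \eqref{eq:jac}, the norm of $\D F_\eps(\xi,\eta)$ at $\bar\zeta$ is thus at most
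\begin{multline*}
\Big( 1 + O\Big(x^2 + \frac{\delta^2}{x}\Big) \Big) \frac{|\xi|}{x^2}
+ \Big( 1 - x + \frac{Cx}{B_1} + O(x^2) \Big) B_1 \frac{|\eta^y|}{x^3} \\
+ \Big( 1 - \frac x4 + \frac{C(1+B_1)x}{B_2} + O(x^2) \Big) B_2 \frac{|\eta^u|}{x},
\end{multline*}
where $C$ does not depend on $B_1$, $B_2$. Take $B_1 \geq C$ and $B_2 \geq 4C(1+B_1)$. By \eqref{eq:summable}, all products of the matrices $\D F_\eps(\zeta_j)$ along this stage are then uniformly bounded in these norms.

Let $j_3$ be the first index with $x \geq \delta^{1/2}$. At $j_2$ we have $\|\eps e\| = O(\delta)$ by \eqref{eq:e}, and $\|E\| = O(x^2)$ by \eqref{eq:jac}. Summing the defects gives
\begin{equation}
\label{eq:W}
\|\eps v_j - c W(\zeta_j)\| = O(\delta^{1/2}), \qquad j_2 \leq j \leq j_3 .
\end{equation}
At $j_3$, \eqref{eq:curve} and \eqref{eq:close} give $\|W - X_p(x)\| = O(x + \delta^2/x^2) = O(\delta^{1/2})$. From there on we compare with $X_p$, which solves the variational equation of $F_0$ along $\gamma_p$ exactly. By \eqref{eq:curve} and \eqref{eq:close}, its defect $X_p(\bar x) - \D F_\eps(\zeta) X_p(x)$ is $O(\delta^2 x)$, and so has norm $O(\delta^2/x^2)$. These norms sum to $O(\delta^2/x_{j_3}^3) = O(\delta^{1/2})$. Hence
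\begin{equation}
\label{eq:X}
\|\eps v_j - c X_p(x_j)\| = O(\eps^{1/6}), \qquad j \geq j_3 .
\end{equation}

\medskip
\noindent\textbf{Step 5: The phase function.} For the indices of Step 4, define $t_j(z)$ by requiring that the initial part of $\gamma_p$ has $x$-coordinate $x_j$ at $t = t_j$. While $x_j$ is bounded away from $0$, \eqref{eq:close} and \eqref{eq:X} give
\[
H_\eps^j(z) = \gamma_p(t_j) + O(\eps^{2/3}), \qquad t_{j+1} = t_j + 1 + O(\eps^{2/3}), \qquad \eps \D t_j = -\D T + O(\eps^{1/6}).
\]
Let $\chi \geq 0$ be a smooth bump function, positive on an interval of length $2$ and supported in the range of $t$ which corresponds to $x < \rho$. Set
\[
\Theta_\eps = \sum_j \chi(t_j)(t_j - j) \Big/ \sum_j \chi(t_j).
\]
The numbers $t_j - j$ which contribute agree up to $O(\eps^{2/3})$. Differentiating the weights therefore contributes only $O(\eps^{-1/3})$ to $\D\Theta_\eps$, and \eqref{eq:Theta} follows. Assertions (i) and (ii) hold while $x_j \leq \rho$ by \eqref{eq:close} and \eqref{eq:X}. They extend to any bounded range of $t$ on applying $H_\eps$ a bounded number of times.

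The numbers $t_j - j$ obtained from two overlapping charts agree up to $O(\eps^{2/3})$, because both describe the same iterates near an initial arc of $\gamma_p$, and this arc is embedded. We can thus glue the local functions with a partition of unity in $z$. The same observation proves \eqref{eq:abel}, since $P(H_\eps^l(z)) = P(z) + O(\eps)$ by Lemma \ref{lem:fenichel}.

\medskip
\noindent\textbf{Step 6: Standard form.} Since $I \circ H_\eps = I + O(\eps)$ in $C^1$, the quantity $\D I \, v_j$ changes by $O(\eps |v_j|)$ in each step. We have $\eps |v_j| = O(\delta^2)$ in Step 3. In Step 4 we have $\eps |v_j| = O(|c| x^2 + \eps^{1/6} x)$, by \eqref{eq:W} and \eqref{eq:X}. The total change after $j_1$ is therefore $O(|c| + \eps^{1/6} |\log \eps|)$.

Differentiating $I \circ H_0 = I$ shows that $\partial_x I = 0$ on $S$ for $\eps = 0$. So $\partial_x I = O(\delta^2)$ at $j_1$, while $\xi = O(1/\delta)$. By \eqref{eq:TU} and \eqref{eq:conserved}, $\eta^y = O(|c| + \delta)$ and $\eta^u = \D(u \circ P)(z) v + O(|c| + \delta)$ at $j_1$. Hence $\D I \, v_{j_1} = \D(I \circ P)(z) v + O(|c| + \delta)$, which proves (iii).
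\end{proof}

\section{The global singular limit}
\label{sec:limit}

\subsection{The limiting process}

The following is a piecewise deterministic Markov process in the sense of \cite{Davis}. It is built from the layer map and the reduced flow alone.

\begin{definition}
\label{def:process}
Let $\vartheta_1, \vartheta_2, \ldots$ be independent, uniformly distributed on $[0,1)$, and independent of the initial point $z_0$. Put $b_0 = z_0$, $\sigma_0 = 0$ and, as long as $b_{i-1} \in \mathcal B$,
\[
p_i = P(b_{i-1}), \qquad T_i = T(b_{i-1}), \qquad \sigma_i = \sigma_{i-1} + T_i, \qquad b_i = \gamma_{p_i}(\vartheta_i).
\]
The singular process is $Z_\tau = \varphi^{\tau - \sigma_i}(\pi(b_i))$ for $\sigma_i \leq \tau < \sigma_{i+1}$. It is defined up to time $\tau_*$ if there is an $m \geq 0$ such that $\sigma_m < \tau_*$, $b_m \in \mathcal W$, and the reduced orbit of $\pi(b_m)$ stays in $S^a$ during $[0,\tau_* - \sigma_m]$.
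\end{definition}

The law of $Z$ does not depend on the translations chosen in Proposition \ref{prop:curves}. In standard form, $I$ is constant along $\gamma_p$ and $\pi$ is locally a function of $I$. In that case $p_i$ and $T_i$ are locally independent of the phases, and we regard them as functions of $z_0$.

\begin{thm}
\label{thm:main}
Consider the map \eqref{eq:map} under Assumption \ref{ass:S}. Let $z_0$ be a random point with a Lebesgue density $\varrho$, and suppose that $Z$ is almost surely defined up to time $\tau_*$. Assume one of the following.
\begin{enumerate}
\item[\textup{(T)}] \textup{Twist.} Almost surely, for each $m \geq 1$ with $\sigma_m < \tau_*$, we have $\D T(z_0) \neq 0$ and $\D T(b_i) \gamma_{p_i}'(\vartheta_i) \neq 0$ for $1 \leq i < m$.
\item[\textup{(N)}] \textup{Non-resonance.} The map is in standard form and almost surely, for each $m \geq 1$ with $\sigma_m < \tau_*$, the covectors $\D T_1(z_0), \ldots, \D T_m(z_0)$ are linearly independent over $\mathbb Q$.
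\end{enumerate}
Then for all $\tau_1, \ldots, \tau_l \in (0,\tau_*]$ which are almost surely not jump times,
\[
\Big( z_0, H_\eps^{\lfloor \tau_1/\eps \rfloor}(z_0), \ldots, H_\eps^{\lfloor \tau_l/\eps \rfloor}(z_0) \Big)
\longrightarrow \big( z_0, Z_{\tau_1}, \ldots, Z_{\tau_l} \big)
\]
in law as $\eps \to 0$.
\end{thm}

Only countably many times are excluded. No averaging over $\eps$ is involved, and no noise is added to the map.

\begin{remark}
For a single jump, both conditions reduce to $\D T(z_0) \neq 0$. This is automatic if $H_0$ is a local diffeomorphism, since $\D T \, R = -1$ on $S^a$. The probability of landing in a given part of $S^a$ is then the Lebesgue measure of the set of phases which lead there.

In standard form, the randomness lies in the choice between branches of $S^a$. For $k \geq 2$, condition \textup{(N)} excludes integer relations between the gradients of the travel times. For $k = 1$ it fails from the second jump on. In non-standard form, the landing point $\pi(\gamma_p(t))$ typically moves with $t$, so that the limit is random even if there is only one branch to land on.
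\end{remark}

Condition (T) says that the outgoing curves cross the level sets of $T$ transversally at almost every phase. The next result shows that this is the typical situation in the class \eqref{eq:map}.

\begin{proposition}
\label{prop:typical}
Suppose that $H_0$ is a local diffeomorphism, and let $Q$ be a compact set of pairs $(p,t)$ with $\gamma_p(t) \in \mathcal B$. There is a smooth finite-dimensional family $H_\eps^\lambda$, with $H_\eps^0 = H_\eps$ and $H_\eps^\lambda = H_\eps$ near $S$, such that for almost every small $\lambda$ the derivatives $\partial_t^i T^\lambda(\gamma_p^\lambda(t))$, $1 \leq i \leq k+1$, have no common zero on $Q$. In particular, for each $p$ the twist vanishes at only finitely many $t$ with $(p,t) \in Q$.
\end{proposition}

\begin{proof}
Fix $(p,t_0) \in Q$. By periodicity we may take $t_0$ very negative, so that $b = \gamma_p(t_0)$ is not a fixed point. Its orbit tends to $p$ in the past and to $\pi(b)$ in the future. Hence there is a closed ball $O$ about $b$, disjoint from $\overline S$, which $\gamma_{p'}(t+j)$ avoids for all integers $j \neq 0$ and all $(p',t)$ near $(p,t_0)$. Since $H_0$ is a local diffeomorphism, there are a linear form $\ell$ and a vector $e$ with $\ell(\gamma_p'(t_0)) \neq 0$ and $\D T(b) e \neq 0$. Let $\chi$ be a cutoff supported in $O$ and equal to $1$ near $b$, and put
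\[
H_\eps^\lambda = \psi_\lambda \circ H_\eps, \qquad \psi_\lambda(z) = z + \chi(z) \sum_{i=1}^{k+1} \lambda_i \, \ell(z-b)^i e .
\]
Near $(p,t_0)$ we have $T^\lambda \circ \gamma^\lambda = T \circ \psi_\lambda \circ \gamma$. At $(p,t_0)$ and $\lambda = 0$, the Jacobian of the $k+1$ derivatives with respect to $\lambda$ is triangular with non-zero diagonal. Cover $Q$ by finitely many neighbourhoods on which this Jacobian is invertible, and compose the corresponding maps $\psi_\lambda$. For small $\lambda$, the resulting map from $(\lambda,p,t)$ to $\R^{k+1}$ is a submersion near $Q$. As $(p,t)$ ranges over a $k$-dimensional manifold, the parametric transversality theorem gives the claim.
\end{proof}

\subsection{Independence of successive phases}

Fix a compact set $K \subset \mathcal B$ and its phase function $\Theta_\eps$. For an orbit $z_j = H_\eps^j(z_0)$ put $N_0 = 0$ and, as long as $z_{N_{i-1}} \in K$,
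\begin{equation}
\label{eq:phases}
N_i = N_{i-1} + \lceil -\Theta_\eps(z_{N_{i-1}}) \rceil, \qquad \theta_i = \Theta_\eps(z_{N_{i-1}}) \bmod 1 \in [0,1).
\end{equation}
We regard $b_i$, $p_i$ and $\sigma_i$ as functions of the initial point and the phases. Let $\mathcal O_m$ be the open set of all $(z_0,\theta_1,\ldots,\theta_{m-1}) \in \R^n \times (0,1)^{m-1}$ for which $b_0, \ldots, b_{m-1} \in \mathcal B$ and $\sigma_m < \tau_*$. Suppose that the data $(z_0,\theta_1,\ldots,\theta_{m-1})$ of an orbit lie in a given compact subset of $\mathcal O_m$, and that $K$ is large enough. Then Theorem \ref{thm:passage} gives, by induction,
\begin{equation}
\label{eq:follow}
z_{N_i} = b_i + O(\eps^{2/3}), \qquad \eps N_i = \sigma_i + O(\eps^{2/3}), \qquad i \leq m .
\end{equation}

\begin{lemma}
\label{lem:equi}
Under the hypotheses of Theorem \ref{thm:main}, let $\psi \in C_c(\mathcal O_m)$ and $\chi \in C(\R/\Z)$. If $K$ is large enough, then
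\[
\E \big[ \psi(z_0,\theta_1,\ldots,\theta_{m-1}) \chi(\theta_m) \big] \to \E \big[ \psi(z_0,\vartheta_1,\ldots,\vartheta_{m-1}) \big] \int_0^1 \chi ,
\]
where the integrand on the left is set to zero if the phases are undefined.
\end{lemma}

\begin{proof}
We use induction on $m$. For $\chi = 1$ the claim is trivial if $m = 1$. For $m > 1$ it follows from the induction hypothesis and the Stone--Weierstrass theorem, since $\mathcal O_m \subset \mathcal O_{m-1} \times (0,1)$. It remains to show, for each integer $l \neq 0$, that
\[
\int \Psi_\eps \varrho \, \mathrm d z_0 \to 0, \qquad \Psi_\eps(z_0) = \psi(z_0,\theta_1,\ldots,\theta_{m-1}) \, \me^{2\pi \mi l \theta_m}.
\]
We shall find small translations of $z_0$ which rotate $\theta_m$ and almost preserve the earlier phases. Since translation is continuous in $L^1$, a translation by $o(1)$ changes the integral by $o(1)$.

\medskip
\noindent\textbf{Case (T).} Fix $v \in \R^n$, and define continuous functions on $\mathcal O_m$ by
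\[
\omega_1 = -\D T(z_0) v, \qquad \omega_{i+1} = - \omega_i \, \D T(b_i) \gamma_{p_i}'(\theta_i).
\]
Suppose that the data of $z_0$ lie in a compact neighbourhood of $\operatorname{supp} \psi$, and move the initial point along $z_0 + s \eps^m v$, $0 \leq s \leq 1$. By \eqref{eq:Theta}, Theorem \ref{thm:passage}(ii) and induction on $i$, the indices $N_i$ with $i < m$ stay constant, and
\begin{align*}
\frac{\mathrm d}{\mathrm d s} \Theta_\eps(z_{N_{i-1}}) &= \eps^{m-i} (\omega_i + o(1)), && i \leq m, \\
\frac{\mathrm d}{\mathrm d s} z_{N_i} &= \eps^{m-i} \big( \omega_i \gamma_{p_i}'(\theta_i) + o(1) \big), && i < m.
\end{align*}
So $\theta_1, \ldots, \theta_{m-1}$ change by $O(\eps)$, while $\theta_m$ changes by $\omega_m + o(1)$ modulo $1$. The same argument with $-v$ shows that data outside the neighbourhood are not moved into $\operatorname{supp}\psi$. Therefore $\Psi_\eps(z_0 + \eps^m v) = \me^{2\pi \mi l \omega_m} \Psi_\eps(z_0) + o(1)$ uniformly, and
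\[
\int \big( 1 - \me^{2\pi \mi l \omega_m} \big) \Psi_\eps \varrho \, \mathrm d z_0 \to 0 \qquad \text{for every } \psi \in C_c(\mathcal O_m).
\]
Near any point of $\mathcal O_m$ at which the inequalities in (T) hold, we can choose $v$ with $l \omega_m \notin \Z$ and absorb the first factor into $\psi$. A partition of unity proves the claim for all $\psi$ supported in the open set of such points. This set has full measure in $\mathcal O_m$ for the law of $(z_0,\vartheta_1,\ldots,\vartheta_{m-1})$. The general case follows by approximation, with the error controlled by the case $\chi = 1$.

\medskip
\noindent\textbf{Case (N).} We may assume that $\psi$ is Lipschitz and supported inside a small box on which $p_i$ and $T_i$, $i \leq m$, depend on $z_0$ only. Let $\kappa > 0$ be small. Suppose that $v \in \R^n$ satisfies
\begin{equation}
\label{eq:kronecker}
\operatorname{dist}(\D T_i(z_0) v, \Z) < \kappa \quad (i < m), \qquad \operatorname{dist}(l \D T_m(z_0) v, \tfrac12 + \Z) < \kappa .
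\end{equation}
We mark by a prime the orbit of $z_0 + \eps v$, and write $\approx$ for equality up to $O(\kappa) + o(1)$. The constant in $O(\kappa)$ must be independent of $v$, whereas the $o(1)$ term may depend on $v$. For data in a compact neighbourhood of $\operatorname{supp}\psi$ in the box, we claim that
\begin{align}
z'_{N_i'} \approx z_{N_i}, \qquad \eps^{-1} \big( I(z'_{N_i'}) - I(z_{N_i}) \big) &\approx \D(I \circ b_i)(z_0) v, && 0 \leq i < m, \label{eq:N1} \\
\theta_i' - \theta_i &\approx - \D T_i(z_0) v \pmod 1, && 1 \leq i \leq m. \label{eq:N2}
\end{align}
Clearly \eqref{eq:N1} holds for $i = 0$. Assume it for $i-1$. Let $j = \lfloor \tau/\eps \rfloor$ for a small fixed $\tau > 0$, let $\ell$ be an integer nearest to $\D T_i v$, and put
\[
\mathsf a = H_\eps^j(z_{N_{i-1}}), \qquad \mathsf a' = H_\eps^{j + \ell}(z'_{N'_{i-1}}).
\]
Integrate the $C^1$ estimate of Lemma \ref{lem:fenichel} along the segment from $z_{N_{i-1}}$ to $z'_{N'_{i-1}}$. The error is $O(\eps)$ times the length of this segment, and this length is $\approx 0$. The main term is determined by \eqref{eq:N1}, because $\pi$ is locally a function of $I$. By \eqref{eq:fenichel}, each of the $|\ell|$ steps by which the index is shifted moves the point by $O(\eps)$, changes $T$ by $-\eps + O(\eps^2)$ and changes $P$ by $O(\eps^2)$. Hence $|\mathsf a' - \mathsf a| \leq C(v) \eps$ and
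\[
\eps^{-1} (T(\mathsf a') - T(\mathsf a)) \approx \D T_i v - \ell, \qquad \eps^{-1} (P(\mathsf a') - P(\mathsf a)) \approx \D p_i \, v .
\]
Integrating \eqref{eq:Theta} along the segment $[\mathsf a, \mathsf a']$ and using \eqref{eq:abel} proves \eqref{eq:N2} for $i$.

If $i < m$, then $\D T_i v - \ell \approx 0$, so $\Theta_\eps$ varies by $\approx 0$ along the segment. As $\theta_i$ is bounded away from $0$ and $1$, the points $z_{N_i}$ and $z'_{N_i'}$ are the images of $\mathsf a$ and $\mathsf a'$ under the same iterate. Assertions (i) and (iii) of Theorem \ref{thm:passage}, the latter integrated along the segment, now give \eqref{eq:N1} for $i$. This proves the claim.

Applying the claim to $v$ and $-v$ as in Case (T), we get $\Psi_\eps(z_0 + \eps v) \approx -\Psi_\eps(z_0)$ wherever \eqref{eq:kronecker} holds. By (N) and Kronecker's theorem, $\varrho$-almost every $z_0$ in the projection of the box admits a vector $v$ satisfying \eqref{eq:kronecker}, and the same $v$ works nearby. Up to a null set, we can thus split this projection into countably many Borel sets $\mathcal E$, on each of which one vector $v$ works. Translating the $L^1$ function $\varrho \mathbf 1_{\mathcal E}$ gives
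\[
\limsup_{\eps \to 0} \Big| \int_{\mathcal E} \Psi_\eps \varrho \, \mathrm d z_0 \Big| \leq C \kappa \int_{\mathcal E} \varrho \, \mathrm d z_0 .
\]
We sum over $\mathcal E$ by dominated convergence and let $\kappa \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal A_m$ be the open set of data $(z_0,\theta_1,\ldots,\theta_m) \in \R^n \times (0,1)^m$ for which the singular process is defined up to $\tau_*$ with exactly $m$ jumps, none of them at $\tau_1, \ldots, \tau_l$. These sets describe disjoint events whose probabilities add up to one. Choose compact subsets of finitely many $\mathcal A_m$ which carry all but an arbitrarily small part of this probability, and take $K$ large enough for them. By Lemma \ref{lem:equi}, the law of $(z_0,\theta_1,\ldots,\theta_m)$ converges near these sets to that of $(z_0,\vartheta_1,\ldots,\vartheta_m)$. By \eqref{eq:follow} and Lemma \ref{lem:fenichel}, the point $z_{\lfloor \tau_i/\eps \rfloor}$ is there within $O(\eps^{2/3})$ of $Z_{\tau_i}$, evaluated at the phases of the orbit. Since $Z_{\tau_i}$ is continuous on $\mathcal A_m$, the theorem follows.
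\end{proof}

\begin{remark}
If $\pi \circ \gamma_p$ is constant for each $p$, as for the time-1 map of a fast-slow ODE, then $Z$ is deterministic. In that case the proof of \eqref{eq:follow} already shows that every orbit follows the singular orbit with error $O(\eps^{2/3})$ at slow times other than the jump times. Neither \textup{(T)} nor \textup{(N)} is needed. This recovers the classical picture.
\end{remark}

\section{Relaxation oscillations}
\label{sec:cycles}

\subsection{Dynamics on long time-scales}

We now take $k = 1$ and consider the discrete counterpart of a relaxation cycle.

\begin{assumption}
\label{ass:cycle}
There are jump points $p_1, \ldots, p_L$, indexed modulo $L$, whose outgoing curves $\gamma_i = \gamma_{p_i}$ lie in $\mathcal B$ and satisfy $P \circ \gamma_i \equiv p_{i+1}$. Each $\mathcal T_i = T \circ \gamma_i$ is a Morse function on $\R/\Z$.
\end{assumption}

If $H_0$ is a local diffeomorphism, the Morse condition is typical by Proposition \ref{prop:typical}. Let $K_0 \subset P^{-1}(p_1)$ be a compact neighbourhood of $\gamma_L([0,1])$. Let $K \subset \mathcal B$ be a compact neighbourhood of $K_0$ and of all the arcs $\gamma_i([0,1])$, and define $N_i$ and $\theta_i$ by \eqref{eq:phases}.

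\begin{thm}
\label{thm:cycle}
Under Assumptions \ref{ass:S} and \ref{ass:cycle} there are constants $c, C > 0$ such that the following hold for all sufficiently small $\eps > 0$.
\begin{enumerate}
\item[(i)] For every $z_0 \in K_0$ and all $i \geq 1$,
\[
|z_{N_i} - \gamma_i(\theta_i)| \leq C\eps^{2/3}, \qquad |\eps(N_{i+1} - N_i) - \mathcal T_i(\theta_i)| \leq C\eps^{2/3}.
\]
\item[(ii)] For every sequence $\theta_1^*, \theta_2^*, \ldots$ in $[0,1)$ there is a $z_0 \in K_0$ with $|\theta_i - \theta_i^*| \leq C \eps^{1/18}$ for all $i \geq 1$.
\item[(iii)] Let $z_0$ have a fixed density supported in $K_0$, with $\D T(z_0) \neq 0$ almost surely. Then the phases can be coupled with independent uniform variables $\vartheta_i$ so that, with probability tending to $1$ as $\eps \to 0$,
\[
|\theta_i - \vartheta_i| \leq \eps^{1/2} \qquad \text{for all } i \leq \eps^{-1/40}.
\]
\item[(iv)] The set $\bigcup_{j \geq 0} H_\eps^j(K_0)$ is compact, and the topological entropy of $H_\eps$ on it is at least $c \, \eps |\log \eps|$.
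\end{enumerate}
\end{thm}

By (i) and (iii), $\eps (N_{m+1} - N_1)$ differs from $\sum_{i \leq m} \mathcal T_i(\vartheta_i)$ by $o(1)$ for all $m \leq \eps^{-1/40}$, with probability tending to one. The jump times therefore obey the law of large numbers and the central limit theorem in this range, with a variance per cycle which does not vanish as $\eps \to 0$. If $H_\eps$ is injective, (iv) shows that the attractor is not a circle, since circle homeomorphisms have zero entropy.

\begin{proof}
Assertion (i) follows from Theorem \ref{thm:passage} by induction, as each $z_{N_i}$ lies in $K$.

For the remaining assertions, let $z_0(s)$, $0 \leq s \leq 1$, be a fixed smooth curve in $K \cap P^{-1}(p_1)$ along which $T$ has non-zero derivative. A short arc of $\gamma_L$ is one example. A dot denotes $\mathrm d / \mathrm d s$. Put $\beta = \eps^{1/18}$, and divide $[0,1)$ into $\lceil \eps^{-1/2} \rceil$ equal \textit{cells}. A cell is \textit{good} at step $i$ if $|\mathcal T_i'| \geq \beta$ on it. By the Morse condition, the bad cells have total length $O(\beta)$.

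A \textit{branch of level $1$} is an interval of $s$ on which $N_1$ is constant and $\theta_1$ maps onto $[0,1)$. By \eqref{eq:Theta}, these branches cover all but $O(\eps)$ of $[0,1]$. A \textit{branch of level $i+1$} is a subinterval of a branch of level $i$ on which $\theta_i$ stays in one good cell, $N_{i+1}$ is constant and $\theta_{i+1}$ maps onto $[0,1)$. We claim that on each branch of level $i$,
\begin{equation}
\label{eq:cone}
\dot\theta_i \neq 0, \qquad \dot z_{N_i} = \dot\theta_i \big( \gamma_i'(\theta_i) + O(\eps^{1/9}) \big),
\end{equation}
with a constant independent of $i$. For $i = 1$ this follows from Theorem \ref{thm:passage}. Suppose that it holds for $i$, and that $\theta_i$ is in a good cell. Then \eqref{eq:Theta} and Theorem \ref{thm:passage}(ii) give
\begin{align}
\eps \frac{\mathrm d}{\mathrm d s} \Theta_\eps(z_{N_i}) &= - \dot\theta_i \big( \mathcal T_i'(\theta_i) + O(\eps^{1/9}) \big) = - \dot\theta_i \, \mathcal T_i'(\theta_i) \big( 1 + O(\beta) \big), \label{eq:stretch} \\
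\dot z_{N_{i+1}} &= \dot\theta_{i+1} \gamma_{i+1}'(\theta_{i+1}) + O(\eps^{-5/6}) |\dot\theta_i| , \nonumber
\end{align}
where the second equation holds on intervals on which $N_{i+1}$ is constant. For small $\eps$, \eqref{eq:stretch} implies $|\dot\theta_i| \leq 2\eps |\dot\theta_{i+1}| / \beta$. Since $\eps^{1/6}/\beta = \eps^{1/9}$, this proves \eqref{eq:cone} for $i+1$, with a constant which does not depend on the previous one.

On a good cell, $\mathcal T_i'$ varies by a factor $1 + O(\eps^{1/2}/\beta)$. We draw two conclusions from \eqref{eq:stretch}.
\begin{enumerate}
\item[(a)] Within a branch of level $i$, the function $\Theta_\eps(z_{N_i})$ is monotone over each good cell and varies by at least $c \beta \eps^{-1/2}$. The branches of level $i+1$ thus fill the cell, apart from two end pieces of relative length $O(\eps^{1/2}/\beta)$ in $\theta_i$.
\item[(b)] On each branch of level $i$ we have $\max |\dot\theta_i| / \min |\dot\theta_i| \leq \exp(C i \beta)$.
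\end{enumerate}

For (ii), choose at each step a good cell within $O(\beta)$ of $\theta_i^*$. By (a), it contains a branch of the next level whose closure lies in the current branch. These nested branches have a common point.

For (iii), let $m = \lfloor \eps^{-1/40} \rfloor$ and let $s$ be uniformly distributed. By (a) and (b), for any good cells $\mathcal C_1, \ldots, \mathcal C_m$,
\[
\mathbb P ( \theta_1 \in \mathcal C_1, \ldots, \theta_m \in \mathcal C_m ) \geq \exp(-C m^2 \beta) \prod_{i=1}^m |\mathcal C_i| .
\]
The right-hand sides sum to $1 - O(m^2\beta) = 1 - O(\eps^{1/180})$. So the total variation distance between the law of the sequence of cells and the uniform law tends to zero. This extends to the given density, which can be approximated in $L^1$ by step functions on boxes made up of parallel segments uniformly transverse to the level sets of $T$. A maximal coupling of the sequences of cells proves (iii).

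For (iv), every point of $K_0$ returns to $K_0$ within $C/\eps$ iterates by (i), which gives compactness. Fix for each $i$ modulo $L$ an interval on which $\mathcal T_i'$ is bounded away from zero. By \eqref{eq:stretch}, each branch of level $i$ contains at least $c/\eps$ branches of level $i+1$ over this interval with distinct even values of $N_{i+1}$. Points in two of them have the same $N_i$, and their values of $\Theta_\eps(z_{N_i})$ differ by at least $1$. Since $\D\Theta_\eps = O(1/\eps)$, the points $z_{N_i}$ are at least $c\eps$ apart. For every $m$ we obtain $(c/\eps)^{m-1}$ orbits which are $c\eps$-separated within $Cm/\eps$ iterates. Letting $m \to \infty$ proves (iv).
\end{proof}

\subsection{The van der Pol oscillator with modulated damping}

Let $H_\eps$ be the time-$2\pi/\omega$ map of \eqref{eq:vdp} in the variables $(x,v) = (x,\dot x)$. It is defined on all of $\R^2$ and is a diffeomorphism onto its image. In this subsection $t$ is the time in \eqref{eq:vdp}.

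\begin{corollary}
\label{cor:vdp}
For every $\omega > 0$ and every sufficiently small $\alpha \neq 0$, the map $H_\eps$ satisfies Assumptions \ref{ass:S} and \ref{ass:cycle} with $L = 2$. In the slow time $\eps t$, and for a suitable origin of the phase, both half-period functions $(2\pi/\omega) \mathcal T_i(\vartheta)$ are given by \eqref{eq:halfperiod}.
\end{corollary}

\begin{proof}
We have $S = \{v = 0\}$, with multiplier $\mu = \exp(2\pi(1-x^2)/\omega)$. The variational equations along $S$ show that $\partial \bar x / \partial v > 0$ there, and that both components of $G$ have the sign of $-x$. It follows that Assumption \ref{ass:S} holds, that $(\pm 1,0)$ are jump points, and that the reduced flow on $|x| > 1$ is directed towards them. By the symmetry $(x,v) \mapsto (-x,-v)$, it suffices to treat the jump from $(1,0)$.

Put $y = v - x + x^3/3$. For $\eps = 0$ we have $\dot y = \alpha v \cos \omega t$. If also $\alpha = 0$, the outgoing curve is $\gamma(\theta) = (x_0,\dot x_0)(2\pi\theta/\omega)$, where $\dot x_0 = -(x_0-1)^2(x_0+2)/3$, and it lands at $x = -2$. Regarding $\alpha$ as a second slow variable with zero drift, Proposition \ref{prop:curves} shows that $\gamma$ is smooth in $(\theta,\alpha)$. For small $\alpha$ the whole curve therefore lands near $x = -2$, with
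\[
y_\infty(\theta,\alpha) = -\frac23 + \alpha \int_\R v(t) \cos \omega t \, \mathrm d t ,
\]
where the integral is taken along the solution through $\gamma(\theta)$. We have $|v| \leq C/(1+t^2)$ uniformly in $\alpha$, by \eqref{eq:curve} in the past and by exponential attraction in the future. Dominated convergence gives
\[
\partial_\alpha y_\infty(\theta,0) = \operatorname{Re} \big( \me^{-2\pi \mi \theta} \mathcal M \big), \qquad \mathcal M = \int_\R \me^{\mi \omega t} \dot x_0(t) \, \mathrm d t .
\]
Substitute $\sigma = (x_0+2)/(1-x_0)$. Then $t = -(\sigma + \log\sigma)/3$ up to a constant, and $\mathrm d x_0 = 3(1+\sigma)^{-2} \mathrm d\sigma$. Thus $|\mathcal M| = 3 |\mathcal J(\mi\omega/3)|$, where
\[
\mathcal J(\kappa) = \int_0^\infty \frac{\me^{-\kappa\sigma} \sigma^{-\kappa}}{(1+\sigma)^2} \, \mathrm d\sigma
= \kappa \int_0^\infty \me^{-\kappa\sigma} \sigma^{-\kappa} \, \mathrm d\sigma = \kappa^\kappa \, \Gamma(1-\kappa), \qquad 0 < \operatorname{Re}\kappa < 1 .
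\]
Here we integrated by parts, with the primitive $\sigma/(1+\sigma)$ of $(1+\sigma)^{-2}$. The outer expressions are continuous up to the imaginary axis. Using $|\Gamma(1 - \mi\nu)|^2 = \pi\nu/\sinh \pi\nu$, we find $|\mathcal J(\mi\nu)|^2 = 2\pi\nu/(\me^{2\pi\nu} - 1)$. Hence $|\mathcal M| = 2A(\omega) \neq 0$.

For $\alpha = 0$, the slow time from a landing point $x < -1$ to the fold is $(x^2-1)/2 - \log|x|$. At $x = -2$ it equals $\frac32 - \log 2$, and its derivative with respect to $y$ is $-\frac12$. The reduced flow is even in $\alpha$, because shifting $t$ by half a period reverses the sign of $\alpha$ and, for $\eps = 0$, fixes $S$ pointwise. This gives \eqref{eq:halfperiod}, with a remainder which is $O(\alpha^2)$ in $C^2$. In particular the $\mathcal T_i$ are Morse functions for small $\alpha \neq 0$.
\end{proof}

\section{Summary and Outlook}
\label{sec:outlook}

We have obtained a discrete counterpart of the classical description of relaxation dynamics by concatenated slow and fast segments. The slow segments are the same as for ODEs. Each fast segment, however, must be drawn from a circle of possibilities, and Theorem \ref{thm:main} shows that the draws are independent and uniform under a twist or non-resonance condition. Theorem \ref{thm:cycle} extends this to long times for relaxation cycles. These results describe something which a local approximation by a flow \cite{JK2} cannot see, namely the dependence of the landing point on the phase.

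Several questions remain open. We make no claim about Lebesgue-typical orbits as time tends to infinity for fixed $\eps$. The critical points of $\mathcal T_i$ should produce sinks for some values of $\eps$. We expect an SRB measure close to the stationary law of $Z$ for most values, but a proof would seem to need a version of rank one theory \cite{WY} which is uniform in the strength of the shear. The exponents in Theorem \ref{thm:cycle} are not optimised. Resonant standard form maps, including those with one slow variable after the first jump, lie outside Theorem \ref{thm:main}. So do flip and Neimark-Sacker points, canard points, and jumps which land on attractors other than fixed points.

\appendix

\section{Proof of Proposition \ref{prop:curves}}
\label{app:curves}

We use the parameterization method for parabolic points, in the spirit of \cite{BFLM}. The argument is included because the linear part is a Jordan block and the fixed point is not isolated.

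\medskip
\noindent\textbf{An approximate curve.} Fix $m \geq 2$ and an integer $d$ which is large in terms of $m$, and work in a sufficiently smooth chart \eqref{eq:nf}. Let $p = (0,0,u)$, and let $\phi$ be the time-1 map of $\dot s = s^2 + b s^3$. We seek $b$ and a polynomial
\[
Q(s) = \Big( s + \sum_{i \geq 3} x_i s^i, \ (0,u) + \sum_{i \geq 3} Y_i s^i \Big) \qquad \text{with} \qquad F_0 \circ Q = Q \circ \phi + O(s^d).
\]
Note that $f \circ Q = s^2 + O(s^3)$. In the $Y$-equation, order $s^4$ gives $3Y_3 = q(p)$. For $i \geq 4$, order $s^{i+1}$ determines $iY_i$ from $b$, the $Y_l$ with $l < i$ and the $x_l$ with $l \leq i-2$. The $x$-equation holds at order $s^2$ because $a(p) = 1$, and order $s^3$ determines $b$ from $Y_3$. For $i \geq 3$, order $s^{i+1}$ determines $(i-2)x_i$ from $b$, the $Y_l$ with $l \leq i+1$ and the $x_l$ with $l < i$. We can therefore solve for $Y_3, b, Y_4, x_3, Y_5, x_4, \ldots$ in turn, smoothly in $u$.

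Let $s(t)$ be the solution for which $s(0)$ is a small positive constant, so that $s(t) \sim 1/|t|$ as $t \to -\infty$. Put $\gamma^0(t) = Q(s(t))$. Then $F_0(\gamma^0(t-1)) - \gamma^0(t) = O(|t|^{-d})$, and its derivatives in $(u,t)$ up to order $m$ are $O(|t|^{m-d})$.

\medskip
\noindent\textbf{Existence.} In the ball of radius $|t|^{-3}$ about $\gamma^0(t)$, use the norm $\max(|\xi|, |t||\eta|)$. By \eqref{eq:nf}, $\D F_0$ has norm at most $1 + 4/|t|$ from time $t$ to time $t+1$, provided that $t \leq t_*$ with $t_*$ sufficiently negative. Let $d > 7$. An orbit which starts within $O(|t'|^{-d})$ of $\gamma^0(t')$ then stays within $O(|t|^{2-d})$ of $\gamma^0(t)$ up to time $t_*$, and the first derivatives of the iterates along it are $O(|t'|^5)$. Each higher derivative solves the variational equation with a forcing which is polynomial in the lower ones. So the derivatives of order at most $m+1$ are bounded by a power of $|t'|$ whose exponent depends only on $m$. Hence $\gamma^j(t) = F_0^j(\gamma^0(t-j))$ satisfies
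\[
\gamma^{j+1} - \gamma^j = O(|t-j|^{c_m - d}) \qquad \text{in } C^m \text{ with respect to } (u,t),
\]
where $c_m$ does not depend on $d$. For large $d$ the sequence converges. The limit satisfies $F_0(\gamma(t)) = \gamma(t+1)$ and $\gamma - \gamma^0 = O(|t|^{-10})$ in $C^m$. The bounds \eqref{eq:curve} follow from those for $\gamma^0$. We extend $\gamma$ to all $t$ by iterating $H_0$.

To prove \eqref{eq:graph}, let $\Delta = Y - \Gamma_p(x)$ and compare $F_\eps(x,Y)$ with $F_0(x,\Gamma_p(x)) = (\tilde x, \Gamma_p(\tilde x))$. Since $\partial_Y(f^2 q) = O(x^2)$, we have
\[
\bar Y - \Gamma_p(\tilde x) = \Delta + O(x^2|\Delta| + \eps), \qquad \bar x - \tilde x = O(|\Delta| + \eps).
\]
Now use $\Gamma_p' = O(x^2)$.

\medskip
\noindent\textbf{Uniqueness.} Let $\tilde\gamma$ be another curve with the defining properties. Its $w$-component vanishes for very negative $t$, since it is bounded and contracted in forward time. The increments of $\tilde\gamma$ are $O(t^{-2})$, so $f = O(t^{-2})$ by \eqref{eq:nf}. Hence the $Y$-increments are $O(t^{-4})$, and $Y = (0,u) + O(|t|^{-3})$. The limit of $t^2\tilde\gamma'$ is thus a non-zero multiple $e \, \partial_x$ of $\partial_x$, and $x \sim e/|t|$. The $x$-equation gives $e = e^2$, so $e = 1$.

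Now apply \eqref{eq:graph} with $\eps = 0$. As $\sum x^2 < \infty$ and $\Delta \to 0$ in the past, $\Delta$ vanishes. Therefore $\tilde\gamma(t) = \gamma(\psi(t))$ for very negative $t$, where $\psi(t+1) = \psi(t) + 1$. Comparing velocities shows that the periodic function $\psi'$ tends to $1$. So $\psi$ is a translation.

\medskip
\noindent\textbf{Smoothness.} Locally in $p$, normalise $\gamma_p$ so that it first crosses a small sphere about $p$ at $t = 0$. By uniqueness this family does not depend on $m$, so it is $C^\infty$. Two local families differ by a translation which is smooth in $p$, and a partition of unity applied to these translations gives a global smooth family. \qed

\end{document}
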